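\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tV}{\widetilde V}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title[The semiclassical inverse problem on the line]{Nonuniqueness in the semiclassical\\ inverse problem on the line:\\ a Cantor set of isoresonant potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a real, compactly supported potential on the line. We ask whether the eigenvalues and resonances of $-h^2\partial_x^2+V$, known exactly for every $h>0$, determine $V$ up to translation and reflection. They do not. There are arbitrarily large finite families of smooth potentials with the same data, and there is a Cantor set of bounded ones. No larger family is possible: up to translation, the potentials with given data always form a compact, totally disconnected set. A generic square integrable potential is determined by its data. As an application, we obtain in every conformal class on the two-torus a continuum of isospectral, bounded measurable metrics, no two of which are locally isometric.
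\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider the semiclassical Schr\"odinger operator
\begin{equation*}
 P_{V,h}:=-h^2\frac{d^2}{dx^2}+V,\qquad h>0,
\end{equation*}
on the real line. Throughout, a \emph{potential} is a real function $V\in L^2(\R)$ with compact support. The resolvent $(P_{V,h}-z^2)^{-1}\colon L^2_{\rm comp}\to L^2_{\rm loc}$ continues meromorphically from $\operatorname{Im}z>0$ to $\C$. We call all of its poles \emph{resonances}. The squares of those in the upper half-plane are the eigenvalues of $P_{V,h}$.

The \emph{data} of the semiclassical inverse problem are the resonances of $P_{V,h}$, with multiplicities, for all $h>0$. Two potentials are \emph{congruent} if $\tV(x)=V(\pm x+t)$ for some $t\in\R$ and some choice of sign. Congruent potentials have the same data, and the problem is whether the converse holds.

For one fixed $h$ it does not. However, the known counterexamples are built from the scattering matrix at that value of $h$, and they change when $h$ does. When $h$ varies, the data amount to an entire function of two variables, while the unknown is a function of one. The problem is thus strongly overdetermined, and uniqueness has been proved in several classes of potentials.

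\subsection{Description of main results}

We prove the following.
\begin{enumerate}
\item For every $m$ there are $m$ pairwise noncongruent potentials in $C_c^\infty(\R)$ with the same eigenvalues and resonances for every $h>0$. They may be taken nonpositive or nonnegative (Theorem~\ref{thm:smooth}). On the circle, the same potentials give operators with the same spectrum for every $h$ (Corollary~\ref{cor:circle}).

\item There is a family of indicator functions, homeomorphic in $L^2(\R)$ to the Cantor set, whose members all have the same data. Each is congruent to only one other member (Theorem~\ref{thm:cantor}).

\item Up to translation, the potentials with given data form a compact, totally disconnected set (Theorem~\ref{thm:structure}). Step potentials with no repeated value, and a residual set of potentials in $L^2(0,1)$, are determined up to congruence among all potentials (Theorems~\ref{thm:step} and~\ref{thm:generic}).

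\item Every conformal class on the two-torus contains a continuum of isospectral metrics, no two of which are locally isometric. Their conformal factors are measurable and take two values, which may be arbitrarily close (Theorem~\ref{thm:tori}).
\end{enumerate}

The simplest counterexample is explicit. Let $\varphi\in C_c^\infty(\R)$ be real with support $[0,1]$, and suppose that $\varphi(1-x)\not\equiv\varphi(x)$. Then
\begin{equation}\label{eq:pair}
\begin{aligned}
 V(x)&=\varphi(x)+\varphi(x-2)+\varphi(x-5),\\
 \tV(x)&=\varphi(1-x)+\varphi(3-x)+\varphi(6-x)
\end{aligned}
\end{equation}
are not congruent and have the same data. The second potential is obtained from the first by reflecting each bump in place. In a nested arrangement of bumps this can be done independently on each scale, which gives the larger families.

Two neighbouring questions are not settled here. Our potentials on the line vanish at infinity, and we prove nothing about potentials tending to $+\infty$. Also, our infinite families are discontinuous, so we do not decide whether infinitely many \emph{smooth} potentials, or smooth metrics on a closed surface, can share their data.

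\subsection{Relation to previous work}

For fixed $h$, the potentials with given resonances were studied by Zworski~\cite{Zw} and Korotyaev~\cite{Ko}. They are related to one another by moving zeros of the reflection coefficient. Hislop and Wolf~\cite{HW} proved a compactness theorem for smooth isoresonant potentials. Theorem~\ref{thm:structure} is a simple counterpart of these results. Its proof is the classical argument from phase retrieval~\cite{Wa}, and we include it to show that Theorem~\ref{thm:cantor} is optimal.

For varying $h$, Colin de Verdi\`ere and Guillemin~\cite{CG} recovered the Taylor series of a potential at a nondegenerate critical point where $V'''\neq0$. Colin de Verdi\`ere~\cite{CdV} considered smooth potentials with $\inf V<\liminf_{|x|\to\infty}V$, a class that contains our nonpositive examples. Under genericity assumptions he recovered each well from the eigenvalues, up to its own translation and reflection; see also Guillemin and Wang~\cite{GW}. Radial monotone potentials are determined by their semiclassical eigenvalues~\cite{DHV}, and, in odd dimensions including dimension one, radial monotone barriers are determined by their semiclassical resonances~\cite{DH}. The survey~\cite{DH2} describes both problems.

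Potentials whose eigenvalues agree modulo $O(h^\infty)$ were found in~\cite{CdV}. Guillemin and Hezari~\cite{GH} showed that such pairs need not have the same exact spectrum; see also West~\cite{We}. They remarked that they knew of no counterexample to spectral uniqueness for smooth semiclassical Schr\"odinger operators. (Their own potentials tend to infinity.) We know of no earlier counterexample on the line, for eigenvalues or for resonances.

The algebra behind our examples is classical. Lemma~\ref{lem:substitution} is closely related to the fact that a word in two $2\times2$ matrices has the same trace as the reversed word, which belongs to the theory of trace identities studied by Horowitz~\cite{Ho}. To second order in $V$, the pair~\eqref{eq:pair} reduces to the standard construction of homometric sets by reflecting one factor of a convolution~\cite{RS}. Independent reversals on several scales also occur in the work of Billera, Thomas, and van Willigenburg on ribbon Schur functions~\cite{BTW}.

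The closest use of such identities in an inverse problem is due to Ylinen~\cite{Yl}. To construct manifolds with the same wave data on disjoint sets, he assembles profiles from a block and its mirror image, and proves a transfer-matrix identity that holds for all values of the parameters at once. We use the same technique with a different identity. His identity equates the Dirichlet and the Neumann characteristic functions, so it would also give potentials on a bounded interval with equal spectra for all $h$. It does not equate the traces of the transfer matrices, on which the resonances also depend.

Isospectral sets of smooth closed surfaces are compact~\cite{OPS}, and those of hyperbolic surfaces are finite~\cite{Mc}. To our knowledge, finiteness in general is open. The examples given by Sunada's method~\cite{Su} are locally isometric, whereas in dimension four the spectrum does not determine the local geometry~\cite{Sc}. Theorem~\ref{thm:tori} shows that for metrics bi-Lipschitz to a smooth one, both finiteness and local isometry fail already in dimension two.

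\subsection{Outline of the paper}

Section~\ref{sec:problem} expresses the data through the diagonal of a transfer matrix. Section~\ref{sec:uniqueness} contains the structure theorem and the uniqueness results. Section~\ref{sec:nonuniqueness} constructs the counterexamples, and Section~\ref{sec:periodic} carries them over to the circle and the torus. The last two sections do not depend on Section~\ref{sec:uniqueness}.

\section{The semiclassical inverse problem}\label{sec:problem}

In this section we replace $h$ by a complex coupling constant and give several equivalent forms of the data.

\subsection{Notation and standard facts}\label{sec:notation}

With $k=z/h$ and $\lambda=h^{-2}$, the equation $P_{V,h}u=z^2u$ becomes
\begin{equation}\label{eq:ode}
 -u''+\lambda Vu=k^2u .
\end{equation}
We allow all $(k,\lambda)\in\C^2$. Let $f_\pm$ be the solution that equals $e^{\pm ikx}$ for large $\pm x$, and put
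\begin{equation*}
 X_V(k,\lambda):=f_-f_+'-f_-'f_+,\qquad a_V(k,\lambda):=\frac{X_V(k,\lambda)}{2ik}.
\end{equation*}
Thus $1/a_V$ is the transmission coefficient. The resonances of $P_{V,h}$ are the zeros of $z\mapsto X_V(z/h,h^{-2})$, and the multiplicity of a resonance is the order of the zero; see~\cite[Chapter~2]{DZ}.

We use the following standard consequences of the Volterra series for $f_\pm$.
\begin{itemize}
\item The function $X_V$ is entire on $\C^2$. It has exponential type in $k$ for fixed $\lambda$, and order at most $1/2$ in $\lambda$ for fixed $k$.
\item We have $\partial_\lambda X_V=-\int Vf_-f_+\,dx$, and $a_V(it,\lambda)\to1$ as $t\to+\infty$ with $\lambda$ fixed.
\item Among potentials supported in a fixed bounded interval, $X_V(k,\lambda)$ depends continuously on $V\in L^1$.
\end{itemize}

Supports are essential supports, and $\widehat V(\xi):=\int e^{-i\xi x}V(x)\,dx$.

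\subsection{The transfer matrix}

Let $k\neq0$. Write a solution of~\eqref{eq:ode} as
\begin{equation*}
 u=\alpha e^{ikx}+\beta e^{-ikx},\qquad u'=ik\bigl(\alpha e^{ikx}-\beta e^{-ikx}\bigr),
\end{equation*}
with functions $\alpha,\beta$ of $x$. Then~\eqref{eq:ode} is equivalent to
\begin{equation}\label{eq:system}
 \frac{d}{dx}\begin{bmatrix}\alpha\\ \beta\end{bmatrix}
 =\frac{\lambda V(x)}{2ik}
 \begin{bmatrix}1&e^{-2ikx}\\ -e^{2ikx}&-1\end{bmatrix}
 \begin{bmatrix}\alpha\\ \beta\end{bmatrix}.
\end{equation}
The \emph{transfer matrix} $M_V=M_V(k,\lambda)$ maps the value of $(\alpha,\beta)$ to the left of $\supp V$ to its value to the right. Put $D_t:=\diag(e^{-ikt},e^{ikt})$.

\begin{lemma}\label{lem:transfer}
Let $V$ and $W$ be potentials, and let $k\ne0$.
\begin{enumerate}
\item We have $\det M_V=1$, and the diagonal entries of $M_V$ are $a_V(-k,\lambda)$ and $a_V(k,\lambda)$, in this order.
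\item For $t\in\R$, we have $M_{V(\cdot-t)}=D_tM_VD_t^{-1}$.
\item If $\max\supp V\le\min\supp W$, then $M_{V+W}=M_WM_V$.
\item If $V$ and $W$ are congruent, then $X_V=X_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix in~\eqref{eq:system} has trace zero, so $\det M_V=1$. To the right of the support, $f_-=(M_V)_{12}e^{ikx}+(M_V)_{22}e^{-ikx}$. Hence $X_V=2ik(M_V)_{22}$. Replacing $k$ by $-k$ interchanges $\alpha$ and $\beta$, which gives the other diagonal entry.

Translating a solution by $t$ multiplies its coefficient vector by $D_t$. This proves (2), and (3) is immediate from~\eqref{eq:system}.

Invariance of $X_V$ under translation follows from (1) and (2). For the potential $V(-x)$, the solutions $f_\pm(x)$ are replaced by $f_\mp(-x)$, and the Wronskian is unchanged.
\end{proof}

\subsection{Equivalent formulations}

\begin{proposition}\label{prop:data}
For potentials $V$ and $\tV$, the following are equivalent.
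\begin{enumerate}
\item[(D1)] For every $h>0$, the operators $P_{V,h}$ and $P_{\tV,h}$ have the same resonances, with multiplicities.
\item[(D2)] $X_V=X_{\tV}$ on $\C^2$.
\item[(D3)] The matrices $M_V$ and $M_{\tV}$ have the same diagonal for all $k\ne0$ and all $\lambda$.
\end{enumerate}
They imply the next condition, and are equivalent to it if $V,\tV\le0$.
\begin{enumerate}
\item[(D4)] For every $h>0$, the operators $P_{V,h}$ and $P_{\tV,h}$ have the same eigenvalues.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:transfer} shows that (D2) and (D3) are equivalent. Clearly (D2) implies (D1), and (D1) implies (D4).

Assume (D1) and fix $\lambda>0$. By Hadamard's theorem, $X_{\tV}/X_V=e^{c_0+c_1k}$ for some constants $c_0,c_1$. This quotient tends to $1$ along the positive imaginary axis, so it equals $1$. Analytic continuation in $\lambda$ gives (D2).

Finally, let $V\le0$ and fix $t>0$. If $a_V(it,\lambda)=0$, then $f_-$ is a nonzero multiple of $f_+$, and
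\begin{equation*}
 \int\bigl(|f_-'|^2+t^2|f_-|^2\bigr)\,dx=-\lambda\int V|f_-|^2\,dx .
\end{equation*}
Hence $\lambda>0$, the functions $f_\pm$ are real, and $\partial_\lambda X_V\neq0$. So the zeros of $a_V(it,\cdot)$ are simple, and they are exactly the numbers $h^{-2}$ for which $-h^2t^2$ is an eigenvalue of $P_{V,h}$. An entire function of order less than one with value $1$ at the origin is determined by its zeros. Thus, for $V,\tV\le0$, condition (D4) gives $a_V(it,\cdot)=a_{\tV}(it,\cdot)$ for all $t>0$, and (D2) follows.
\end{proof}

\begin{definition}
The potentials $V$ and $\tV$ are \emph{equivalent}, written $V\sim\tV$, if (D1)--(D3) hold.
\end{definition}

\section{Uniqueness}\label{sec:uniqueness}

We first bound the size of an equivalence class, using the data at small coupling. We then extract further invariants at large imaginary $k$. These determine a dense set of potentials, and compactness extends the conclusion to a residual set.

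\subsection{The structure of an equivalence class}

\begin{lemma}\label{lem:autocorrelation}
If $V\sim W$, then $\widehat V(\xi)\widehat V(-\xi)=\widehat W(\xi)\widehat W(-\xi)$ for all $\xi\in\C$. In particular, $|\widehat V|=|\widehat W|$ on $\R$, and the convex hulls of the two supports have the same length.
\end{lemma}

\begin{proof}
By~\eqref{eq:system}, as $\lambda\to0$,
\begin{equation*}
 (M_V)_{11}(M_V)_{22}-1=(M_V)_{12}(M_V)_{21}
 =\frac{\lambda^2}{4k^2}\,\widehat V(2k)\widehat V(-2k)+O(\lambda^3).
\end{equation*}
This proves the identity. Thus the convolution of $V(x)$ with $V(-x)$ equals the corresponding convolution for $W$. The claim about supports follows from the Titchmarsh convolution theorem.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $V_j\sim W_j$ be potentials supported in a fixed bounded interval, and suppose that $V_j\to V$ in $L^2$. Then a subsequence of $(W_j)$ converges in $L^2$ to a potential equivalent to $V$.
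\end{lemma}

\begin{proof}
Since $|\widehat W_j|=|\widehat V_j|$ on $\R$, the integrals $\int_{|\xi|>R}|\widehat W_j|^2\,d\xi$ tend to zero as $R\to\infty$, uniformly in $j$. The supports are uniformly bounded, so $(W_j)$ is precompact in $L^2$ by the Kolmogorov--Riesz theorem. Condition (D2) passes to the limit.
\end{proof}

\begin{theorem}\label{thm:structure}
For every nonzero potential $V$, the set
\begin{equation*}
 \mathcal C(V):=\{W: W\sim V,\ \min\supp W=0\}
\end{equation*}
is compact and totally disconnected in $L^2(\R)$. In particular, it is homeomorphic to a closed subset of the Cantor set.
\end{theorem}

\begin{proof}
Let $\ell$ be the length of the convex hull of $\supp V$. By Lemma~\ref{lem:autocorrelation}, $\mathcal C(V)$ consists of all potentials equivalent to $V$ and supported in $[0,\ell]$. It is compact by Lemma~\ref{lem:compact}.

For $W\in\mathcal C(V)$, the zeros of $\widehat W$ lie in the zero set of $\widehat V(\xi)\widehat V(-\xi)$, which is discrete. By the argument principle, the order of $\widehat W$ at each point of that set is a locally constant function of $W$. If $W_1$ and $W_2$ lie in one component of $\mathcal C(V)$, their Fourier transforms therefore have the same zeros, and $\widehat W_2=e^{c_0+c_1\xi}\,\widehat W_1$. The moduli agree on $\R$, so $c_0$ and $c_1$ are imaginary. Thus $W_2$ is a unimodular multiple of a translate of $W_1$. Both are real and have supports starting at $0$, so $W_2=\pm W_1$. A component has at most two points, and hence exactly one.

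Every compact, totally disconnected metric space embeds in the Cantor set.
\end{proof}

\subsection{Invariants at imaginary frequencies}

\begin{lemma}\label{lem:moments}
Let $V$ be a bounded potential and let $\tV\sim V$. Then $\tV$ is bounded, and
\begin{equation}\label{eq:action}
 \int\bigl(\sqrt{1+\lambda V}-1\bigr)\,dx=\int\bigl(\sqrt{1+\lambda\tV}-1\bigr)\,dx
\end{equation}
for all small real $\lambda$. Consequently, $\int V^n\,dx=\int\tV^n\,dx$ for every $n\ge1$.
\end{lemma}

\begin{proof}
For real $\lambda$, the operators $-\partial_x^2+\lambda V$ and $-\partial_x^2+\lambda\tV$ have the same essential spectrum and, by (D2), the same negative eigenvalues. Hence, for real $u\in C_c^\infty(\R)$,
\begin{equation*}
 \int (u')^2\,dx+\lambda\int\tV u^2\,dx\ge-|\lambda|\,\|V\|_\infty\int u^2\,dx .
\end{equation*}
Letting $\lambda\to\pm\infty$ gives $\|\tV\|_\infty\le\|V\|_\infty$.

Now let $|\lambda|\|V\|_\infty\le1/2$ and $\supp V\subset(-R,R)$, and put $q:=\sqrt{1+\lambda V}$. We claim that
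\begin{equation}\label{eq:growth}
 \lim_{t\to+\infty}\frac1t\log a_V(it,t^2\lambda)=\int(q-1)\,dx .
\end{equation}
At the parameters $(it,t^2\lambda)$, the solution $f_-$ satisfies $f_-''=t^2q^2f_-$ and equals $e^{tx}$ for $x\le-R$. It is positive, and $w:=f_-'/(tf_-)$ satisfies
\begin{equation*}
 w'=t(q^2-w^2),\qquad w(-R)=1.
\end{equation*}
Since $q$ takes values in $[1/2,2]$, so does $w$. Evaluating the Wronskian at $R$ gives
\begin{equation*}
 a_V(it,t^2\lambda)=\frac{1+w(R)}2\,\exp\Bigl(t\int_{-R}^R(w-1)\,dx\Bigr).
\end{equation*}
It remains to show that $w\to q$ in $L^1(-R,R)$. Let $p\colon[-R,R]\to[1/2,2]$ be smooth. Almost everywhere,
\begin{equation*}
 |w-p|'\le-t|w-p|+4t|q-p|+|p'|.
\end{equation*}
Integration gives $\|w-p\|_1\le4\|q-p\|_1+(2+\|p'\|_1)/t$. Since $p$ can be taken arbitrarily close to $q$ in $L^1$, this proves~\eqref{eq:growth}.

Applying~\eqref{eq:growth} to $V$ and $\tV$ gives~\eqref{eq:action}. Comparing Taylor coefficients in $\lambda$ gives the last assertion.
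\end{proof}

A \emph{step potential} is a potential that is piecewise constant with finitely many jumps. We list its values from left to right as
\begin{equation*}
 v_0=0,\ v_1,\ \dots,\ v_r,\ v_{r+1}=0,\qquad v_j\ne v_{j+1}.
\end{equation*}
Its \emph{interfaces} are the unordered pairs $\{v_j,v_{j+1}\}$, $0\le j\le r$, counted with multiplicity.

\begin{lemma}\label{lem:interfaces}
Let $V$ be a nonzero step potential and let $\tV\sim V$. Then $\tV$ is a step potential with the same interfaces as $V$. Moreover, for every $v\ne0$, the sets $\{V=v\}$ and $\{\tV=v\}$ have the same measure.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:moments}, $\int p(V)\,dx=\int p(\tV)\,dx$ for every polynomial $p$ with $p(0)=0$. The choice $p(s)=\prod_{j=0}^r(s-v_j)^2$ shows that $\tV$ takes only the values $v_j$, almost everywhere. Interpolating polynomials then give the claim about measures.

By Lemma~\ref{lem:autocorrelation} and Plancherel's theorem,
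\begin{equation*}
 \|\tV(\cdot+s)-\tV\|_2^2=\|V(\cdot+s)-V\|_2^2\le C|s|.
\end{equation*}
As $\tV$ takes finitely many values, $\|\tV(\cdot+s)-\tV\|_1\le C'|s|$. So $\tV$ has bounded variation, and it is therefore a step potential.

Fix a small real $\lambda$, and write $q_v:=\sqrt{1+\lambda v}$. At the parameters $(it,t^2\lambda)$, on an interval where $V=v$, the solution $f_-$ is the sum of a growing and a decaying exponential with rates $\pm tq_v$. At the right end of each such interval, the ratio of the decaying part to the growing part tends to zero as $t\to+\infty$. Continuity of $f_-$ and $f_-'$ then shows that a jump from $u$ to $v$ multiplies the growing part by $(q_u+q_v)/(2q_v)+o(1)$. To the right of the support, the growing part is $a_Ve^{tx}$. Since $v_0=v_{r+1}$, we obtain
\begin{equation*}
 \lim_{t\to+\infty}a_V(it,t^2\lambda)\,e^{-t\int(\sqrt{1+\lambda V}-1)\,dx}
 =\prod_{j=0}^r\frac{q_{v_j}+q_{v_{j+1}}}{2\sqrt{q_{v_j}q_{v_{j+1}}}}=:\Gamma_V(\lambda).
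\end{equation*}
By~\eqref{eq:action}, $\Gamma_V=\Gamma_{\tV}$. Using $2\lambda\,\partial_\lambda q_v=q_v-q_v^{-1}$, we find
\begin{equation*}
 4\lambda\,\frac{\Gamma_V'(\lambda)}{\Gamma_V(\lambda)}
 =\sum_{j=0}^r\Bigl(\frac1{q_{v_j}}-\frac1{q_{v_{j+1}}}\Bigr)^2 .
\end{equation*}
Let $n_{uv}$ be the multiplicity of the interface $\{u,v\}$ in $V$ minus its multiplicity in $\tV$. It follows that $\sum_{\{u,v\}}n_{uv}/(q_uq_v)$ is a rational function of $\lambda$.

For $v\neq0$, continuation around $\lambda=-1/v$ changes the sign of $q_v$ and of no other $q_u$, while $q_0=1$. The functions $1/(q_uq_v)$, for distinct pairs $\{u,v\}$ with $u\neq v$, thus transform by distinct nontrivial characters of the group of these sign changes. Rational functions are invariant. Hence every $n_{uv}$ is zero.
\end{proof}

\subsection{Uniqueness results}

We call a potential \emph{determined} if every potential equivalent to it is congruent to it.

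\begin{theorem}\label{thm:step}
A step potential is determined if its values $v_1,\dots,v_r$ are nonzero and pairwise distinct.
\end{theorem}

\begin{proof}
Let $\tV\sim V$. The interfaces of $V$ are the edges of a cycle through the distinct vertices $0,v_1,\dots,v_r$. By Lemma~\ref{lem:interfaces}, the successive values of $\tV$ form a closed walk from $0$ that uses each of these edges once. The walk must go around the cycle in one of the two directions. After a reflection, $\tV$ therefore takes the values $v_1,\dots,v_r$ in this order, each on one interval. By the same lemma, these intervals have the same lengths as for $V$.
\end{proof}

\begin{theorem}\label{thm:generic}
The determined potentials form a dense $G_\delta$ subset of the real Hilbert space $L^2(0,1)$.
\end{theorem}

\begin{proof}
Put $d(V,W):=\inf\|W-V(\pm\,\cdot+t)\|_2$, the infimum being over both signs and all $t\in\R$. This function is continuous, and it vanishes exactly on congruent pairs. Let $B_m$ be the set of $V\in L^2(0,1)$ for which some $W\in L^2(0,1)$ satisfies $W\sim V$ and $d(V,W)\ge1/m$.

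By Lemma~\ref{lem:autocorrelation}, every potential equivalent to $V\in L^2(0,1)$ has a translate in $L^2(0,1)$. Hence $\bigcup_mB_m$ is the set of potentials in $L^2(0,1)$ that are not determined. Each $B_m$ is closed by Lemma~\ref{lem:compact}. The complement of the union contains the step potentials of Theorem~\ref{thm:step} that are supported in $[0,1]$, and these are dense.
\end{proof}

\section{Nonuniqueness}\label{sec:nonuniqueness}

By Theorem~\ref{thm:step}, a step potential that is not determined must repeat a value. We now show that repeating a whole block does produce nonuniqueness. Section~\ref{sec:substitution} proves the identity that we need, Section~\ref{sec:nested} applies it on many scales, and Section~\ref{sec:results} draws the conclusions.

\subsection{Substitution of equivalent blocks}\label{sec:substitution}

\begin{lemma}\label{lem:substitution}
Let $\varphi\sim\psi$ be potentials supported in $[0,\ell]$, and let $t_1,\dots,t_m\in\R$ satisfy $t_{j+1}-t_j\ge\ell$. Then
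\begin{equation*}
 \sum_{j=1}^m\varphi(\cdot-t_j)\ \sim\ \sum_{j=1}^m\psi(\cdot-t_j).
\end{equation*}
\end{lemma}

\begin{proof}
Fix $k\neq0$ and $\lambda$, and write $A:=M_\varphi$ and $B:=M_\psi$. By Lemma~\ref{lem:transfer}, the transfer matrices of the two sums are $\Pi(A)$ and $\Pi(B)$, where
\begin{equation*}
 \Pi(Y):=\bigl(D_{t_m}YD_{t_m}^{-1}\bigr)\cdots\bigl(D_{t_1}YD_{t_1}^{-1}\bigr).
\end{equation*}
The matrices $A$ and $B$ have the same diagonal and the same determinant, so $A_{12}A_{21}=B_{12}B_{21}$.

Suppose that this product is nonzero. Then $B=CAC^{-1}$ with $C:=\diag(B_{12},A_{12})$. Since $C$ commutes with every $D_t$, we have $\Pi(B)=C\,\Pi(A)\,C^{-1}$. Conjugation by a diagonal matrix does not change the diagonal.

If the product is zero, then each of $A$ and $B$ is triangular. In that case both $\Pi(A)$ and $\Pi(B)$ have diagonal $(A_{11}^m,A_{22}^m)$.

In both cases (D3) holds.
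\end{proof}

The matrix $C$ depends on $k$ and $\lambda$, but the potentials do not. This is why the conclusion holds for all $h$ at once.

\subsection{Nested blocks}\label{sec:nested}

Put
\begin{equation*}
 \delta_n:=9^{-n},\qquad \ell_n:=\tfrac12\bigl(3^{-n}+9^{-n}\bigr).
\end{equation*}
Then $\ell_0=1$ and $\ell_{n-1}=3\ell_n+3\delta_n$ for $n\ge1$. For a potential $\varphi$ supported in $[0,\ell_n]$, define
\begin{align*}
 S_n^+\varphi&:=\varphi+\varphi(\cdot-\ell_n-\delta_n)+\varphi(\cdot-2\ell_n-3\delta_n),\\
 S_n^-\varphi&:=\varphi+\varphi(\cdot-\ell_n-2\delta_n)+\varphi(\cdot-2\ell_n-3\delta_n).
\end{align*}
Both are supported in $[0,\ell_{n-1}]$. Each places three copies of $[0,\ell_n]$ in that interval, with gaps of lengths $\delta_n$ and $2\delta_n$. The sign records which gap comes first.

\begin{proposition}\label{prop:signs}
Let $N\ge1$, and let $\varphi$ be a potential supported in $[0,\ell_N]$. The potentials
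\begin{equation*}
 V_\varepsilon[\varphi]:=S_1^{\varepsilon_1}S_2^{\varepsilon_2}\cdots S_N^{\varepsilon_N}\varphi,
 \qquad\varepsilon\in\{+,-\}^N,
\end{equation*}
are all equivalent.
\end{proposition}

\begin{proof}
Let $J_n\psi:=\psi(\ell_n-\cdot)$. The definitions give $J_{n-1}S_n^+=S_n^-J_n$. For $\psi$ supported in $[0,\ell_n]$, we have $J_n\psi\sim\psi$ by Lemma~\ref{lem:transfer}. That lemma and Lemma~\ref{lem:substitution} now give
\begin{equation*}
 S_n^+\psi\ \sim\ J_{n-1}S_n^+\psi\ =\ S_n^-J_n\psi\ \sim\ S_n^-\psi .
\end{equation*}
Using Lemma~\ref{lem:substitution} again, we see that $\psi_1\sim\psi_2$ implies $S_n^\sigma\psi_1\sim S_n^{\sigma'}\psi_2$ for all signs $\sigma,\sigma'$, whenever $\psi_1,\psi_2$ are supported in $[0,\ell_n]$. Apply this for $n=N,N-1,\dots,1$.
\end{proof}

To tell these potentials apart, we examine their supports. For $\varepsilon\in\{+,-\}^N$, let $E_\varepsilon\subset[0,1]$ be the support of $V_\varepsilon[\one_{[0,\ell_N]}]$. It is a union of $3^N$ disjoint closed intervals of length $\ell_N$. For an infinite sequence $\varepsilon$, put
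\begin{equation*}
 E_\varepsilon:=\bigcap_{n\ge1}E_{(\varepsilon_1,\dots,\varepsilon_n)}.
\end{equation*}
This is a decreasing intersection. In either case, the components of $E_{(\varepsilon_1,\dots,\varepsilon_n)}$ are the \emph{intervals of level $n$}, and $[0,1]$ is the interval of level $0$. Their endpoints belong to $E_\varepsilon$.

For infinite $\varepsilon$, the set $E_\varepsilon$ is compact and nowhere dense. Since $3^n\ell_n\to1/2$, it has measure $1/2$, and its part in any interval of level $n$ has measure $3^{-n}/2$. In particular, $\supp\one_{E_\varepsilon}=E_\varepsilon$.

Let $F_\varepsilon:=E_\varepsilon+2\Z$. We identify the signs $\pm$ with $\pm1$.

\begin{lemma}\label{lem:gaps}
Let $\varepsilon,\varepsilon'$ be sequences of signs, finite or infinite, each of length at least $n\ge1$. Let $I$ be an interval of level $n-1$ for $\varepsilon$, and let $\tau(x)=\sigma x+t$ with $\sigma=\pm1$. If
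\begin{equation*}
 \tau(E_\varepsilon\cap I)=F_{\varepsilon'}\cap\tau(I),
\end{equation*}
then $\varepsilon'_n=\sigma\varepsilon_n$.
\end{lemma}

\begin{proof}
Call a component of the complement of a closed set a \emph{gap}. The gaps of $F_{\varepsilon'}$ have lengths $1$, $\delta_j$, and $2\delta_j$, and these numbers are all distinct. Those of lengths $\delta_n$ and $2\delta_n$ are the gaps created at level $n$.

The interval $I$ contains two gaps of $E_\varepsilon$, of lengths $\delta_n$ and $2\delta_n$, at distance $\ell_n$ from each other. Their images under $\tau$ are gaps of $F_{\varepsilon'}$ of the same lengths and at the same distance. Gaps of level $n$ that lie in different intervals of level $n-1$, or in different periods, are at distance at least $2\ell_n$. So the two images lie in one such interval, and their order is given by $\varepsilon_n'$. The map $\tau$ preserves order if $\sigma=1$ and reverses it otherwise.
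\end{proof}

\subsection{Noncongruent potentials with the same data}\label{sec:results}

\begin{theorem}\label{thm:smooth}
\leavevmode
\begin{enumerate}
\item The potentials~\eqref{eq:pair} are equivalent and not congruent.
\item Let $N\ge1$, and let $\varphi\in C_c^\infty(\R)$ be real with support $[0,\ell_N]$. The $2^{N-1}$ smooth potentials $V_\varepsilon[\varphi]$ with $\varepsilon\in\{+,-\}^N$ and $\varepsilon_1=+$ are pairwise noncongruent. For every $h>0$, they have the same eigenvalues, the same resonances with multiplicities, and the same transmission coefficient.
\end{enumerate}
If $\varphi$ is nonpositive or nonnegative, then so are these potentials.
\end{theorem}

\begin{proof}
(1) Apply Lemma~\ref{lem:substitution} to $\varphi$ and $\varphi(1-\cdot)$. Both potentials have support $[0,1]\cup[2,3]\cup[5,6]$. The identity is the only isometry of $\R$ preserving this set, and $V\neq\tV$.

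(2) The potentials are equivalent by Proposition~\ref{prop:signs}. The support of $V_\varepsilon[\varphi]$ is $E_\varepsilon$. A congruence between two of the potentials gives a map $\tau(x)=\sigma x+t$ with $\tau(E_\varepsilon)=E_{\varepsilon'}$, and then $\tau([0,1])=[0,1]$. Lemma~\ref{lem:gaps} applies for every $n\le N$ and gives $\varepsilon'=\sigma\varepsilon$. The first signs agree, so $\varepsilon'=\varepsilon$.
\end{proof}

\begin{theorem}\label{thm:cantor}
The potentials $\one_{E_\varepsilon}$, $\varepsilon\in\{+,-\}^{\mathbb N}$, are all equivalent. They form a subset of $L^2(\R)$ homeomorphic to the Cantor set. The potentials with indices $\varepsilon$ and $\varepsilon'$ are congruent if and only if $\varepsilon'=\pm\varepsilon$. The same statements hold for $c\one_{E_\varepsilon}$, for any real $c\neq0$.
\end{theorem}

\begin{proof}
The set $E_{(\varepsilon_1,\dots,\varepsilon_N)}\setminus E_\varepsilon$ has measure $3^{-N}/2$. Hence $\one_{E_\varepsilon}$ is the limit in $L^1$ and $L^2$, uniformly in $\varepsilon$, of the indicator functions of $E_{(\varepsilon_1,\dots,\varepsilon_N)}$. For each $N$ these are all equivalent by Proposition~\ref{prop:signs}, and (D2) passes to the limit. The uniform convergence also shows that $\varepsilon\mapsto\one_{E_\varepsilon}$ is continuous in the product topology.

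If $\tau(x)=\sigma x+t$ maps $E_\varepsilon$ onto $E_{\varepsilon'}$, then $\varepsilon'=\sigma\varepsilon$ by Lemma~\ref{lem:gaps}. Conversely, $x\mapsto1-x$ maps $E_\varepsilon$ onto $E_{-\varepsilon}$. Taking $\tau$ to be the identity shows that $\varepsilon\mapsto\one_{E_\varepsilon}$ is injective, so it is a homeomorphism onto its image. Finally, $X_{cV}(k,\lambda)=X_V(k,c\lambda)$.
\end{proof}

\section{Periodic problems and isospectral tori}\label{sec:periodic}

The diagonal of the transfer matrix also determines the discriminant of the periodically extended potential. Since equivalence holds for every coupling constant, the potential may be placed in front of the spectral parameter. This allows us to use it as a conformal factor.

\subsection{Floquet spectra}

\begin{lemma}\label{lem:floquet}
Let $V\sim\tV$ be bounded potentials supported in $[0,2]$, and denote their $2$-periodic extensions by the same letters. Let $c_0,c_1,c_2,\theta\in\R$, and assume that $1+c_2V$ and $1+c_2\tV$ have positive lower bounds. Then the eigenvalues $\mu$ of
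\begin{equation}\label{eq:floquet}
 -u''+(c_0+c_1V)u=\mu(1+c_2V)u,\qquad u(x+2)=e^{i\theta}u(x),
\end{equation}
counted with multiplicity, do not change when $V$ is replaced by $\tV$.
\end{lemma}

\begin{proof}
The equation is~\eqref{eq:ode} with $k^2=\mu-c_0$ and $\lambda=c_1-\mu c_2$. For $k\ne0$, its monodromy matrix over $[0,2]$ is conjugate to $D_2^{-1}M_V$. The trace of this matrix is
\begin{equation*}
 e^{2ik}a_V(-k,\lambda)+e^{-2ik}a_V(k,\lambda).
\end{equation*}
So the traces for $V$ and $\tV$ agree, and by continuity they also agree at $k=0$. A number $\mu$ is an eigenvalue exactly when the trace equals $2\cos\theta$.

If $\theta\notin\pi\Z$, every eigenvalue is simple, because a matrix of determinant one cannot equal $e^{i\theta}$ times the identity. The ordered lists of eigenvalues therefore agree for such $\theta$. The substitution $u=e^{i\theta x/2}w$ and the min--max principle show that each entry of the list is continuous in $\theta$. Hence the lists agree for all $\theta$.
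\end{proof}

\begin{corollary}\label{cor:circle}
For every $m$ there are $m$ smooth potentials on the circle $\R/2\Z$, no two related by an isometry of the circle, for which the operators $P_{V,h}$ have the same spectrum, with multiplicities, for every $h>0$.
\end{corollary}

\begin{proof}
Use the potentials of Theorem~\ref{thm:smooth}(2), and apply Lemma~\ref{lem:floquet} with $c_0=c_2=\theta=0$ and $c_1=h^{-2}$. An isometry of the circle relating two of them preserves the only gap of length $1$ in the support. It therefore induces a congruence of the potentials on the line.
\end{proof}

\subsection{Isospectral tori that are not locally isometric}

Every conformal class on the torus is represented by a flat torus $T=\R^2/\Lambda$, where $\Lambda$ is generated by $(2,s)$ and $(0,L)$ for some $s\in\R$ and $L>0$. Let $\rho$ be a measurable function on $T$ with positive upper and lower bounds. The Laplacian of the metric $\rho\,(dx^2+dy^2)$ is the self-adjoint operator in $L^2(T,\rho\,dx\,dy)$ defined by the form $\int_T|\nabla u|^2\,dx\,dy$ on $H^1(T)$. Its spectrum is discrete.

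An \emph{isometry} between open sets carrying such metrics is a bi-Lipschitz homeomorphism that pulls one metric back to the other almost everywhere. Two tori are \emph{locally isometric} if each point of either has a neighbourhood isometric to an open subset of the other.

Fix $c>0$. For $\varepsilon\in\{+,-\}^{\mathbb N}$, define on $T$
\begin{equation*}
 g_\varepsilon:=\rho_\varepsilon\,(dx^2+dy^2),\qquad
 \rho_\varepsilon(x,y):=1+c\,\one_{F_\varepsilon}(x).
\end{equation*}

\begin{theorem}\label{thm:tori}
The tori $(T,g_\varepsilon)$, $\varepsilon\in\{+,-\}^{\mathbb N}$, are all isospectral. If $(T,g_\varepsilon)$ and $(T,g_{\varepsilon'})$ are locally isometric, then there is a sign $\sigma$ such that $\varepsilon_n'=\sigma\varepsilon_n$ for all large $n$. In particular, the family contains a continuum of tori no two of which are locally isometric.
\end{theorem}

\begin{proof}
Expand functions on $T$ in the modes $u(x)e^{i\eta y}$ with $\eta\in(2\pi/L)\Z$. In each mode, the eigenvalue problem is~\eqref{eq:floquet} with $V=\one_{E_\varepsilon}$, $c_0=\eta^2$, $c_1=0$, $c_2=c$, and $\theta=-\eta s$. Isospectrality follows from Theorem~\ref{thm:cantor} and Lemma~\ref{lem:floquet}.

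Suppose that the two tori are locally isometric. Lifting to $\R^2$, we obtain a disc $U$ centred at a point of $E_\varepsilon\times\R$ and an isometry $\Phi$ from $(U,g_\varepsilon)$ onto an open subset of $(\R^2,g_{\varepsilon'})$. The differential of $\Phi$ is conformal almost everywhere. Its Jacobian has one sign almost everywhere, since $\Phi$ is a bi-Lipschitz homeomorphism of a connected set. By Weyl's lemma, $\Phi$ is holomorphic or antiholomorphic.

The absolute value of its Jacobian is continuous and equals $\rho_\varepsilon/(\rho_{\varepsilon'}\circ\Phi)$ almost everywhere. It takes values in $\{1,1+c,(1+c)^{-1}\}$, so it is constant. Both values of $\rho_\varepsilon$ occur on subsets of $U$ of positive measure, so the constant is $1$. Thus $\Phi$ is a Euclidean motion and $\rho_{\varepsilon'}\circ\Phi=\rho_\varepsilon$ almost everywhere. Passing to essential supports gives
\begin{equation*}
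 \Phi\bigl((F_\varepsilon\times\R)\cap U\bigr)=(F_{\varepsilon'}\times\R)\cap\Phi(U).
\end{equation*}

The vertical diameter of $U$ is mapped to a segment in $F_{\varepsilon'}\times\R$. This segment is vertical, because $F_{\varepsilon'}$ has empty interior. Hence the first component of $\Phi$ is a map $\tau(x)=\sigma x+t$ with $\sigma=\pm1$. The projection of $U$ to the $x$-axis contains an interval of level $n-1$ for all large $n$. Lemma~\ref{lem:gaps} gives $\varepsilon_n'=\sigma\varepsilon_n$ for these $n$.

Eventual agreement up to a common sign is an equivalence relation on $\{+,-\}^{\mathbb N}$ with countable classes. It therefore has a continuum of classes, and we choose one sequence from each.
\end{proof}

\end{document}
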